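\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sch}{Schr\"{o}dinger }

\begin{document}

\title{A short proof of the continuum limit of resonances\\
for discrete \Sch operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kameoka and Nakamura showed that the resonances of a \Sch operator are limits
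of the resonances of its lattice approximations, when the potential has an
exterior dilation analytic part and an exponentially decaying, possibly
singular, part. We give a simpler proof, which is the same for continuous and
for singular potentials. Once the Brillouin zone is viewed as a subset of
momentum space, a single distortion acts on all the operators. Vitali's theorem
then reduces the problem to the self-adjoint case, where the potential may be
taken band-limited. We also correct a factor $2$ in the depth of the region in
the original statement, and show by an example that the corrected depth is
optimal.
\end{abstract}

\section{Introduction}

This paper concerns the resonances of the two operators
\[
H=-\Delta+V\quad\text{on }L^2(\RR^d),\qquad
H_h=T_h+V_h\quad\text{on }\ell^2(h\ZZ^d),
\]
as the mesh size $h$ tends to zero. Here $V$ is real,
\[
T_hu(x)=h^{-2}\sum_{|y-x|=h}(u(x)-u(y)),
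\]
and $\ell^2(h\ZZ^d)$ carries the norm $(h^d\sum_x|u(x)|^2)^{1/2}$. The lattice
potential $V_h$ samples either $V$ or a mollification of $V$. The setting is
that of Kameoka and Nakamura \cite{KN}, and our aim is a short, self-contained
proof of their theorems.

We use $\cF u(\xi)=\hat u(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}u(x)\,dx$,
$\langle x\rangle=(1+|x|^2)^{1/2}$ and $s_+=\max\{s,0\}$. For $\zeta\in\CC^d$,
$\zeta^2$ means $\sum_j\zeta_j^2$.

As in \cite{KN}, we say that the resonances of $H$ are \emph{defined near}
$z_0$ if the functions $(u_1,(H-z)^{-1}u_2)$, with $u_1,u_2\in L^2$ of compact
support, continue meromorphically from $\IM z>0$ to a half-strip
$\{|\RE(z-z_0)|<\ve,\ \IM(z-z_0)>-\ve\}$. The point $z_0$ is a
\emph{resonance}, $z_0\in\Res(H)$, if it is a pole of one of these functions.
Its \emph{multiplicity} is the rank of the residue as a form in $(u_1,u_2)$.
The same definitions apply to $H_h$, with finitely supported $u_1,u_2$.

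\subsection{Continuous potentials}

\begin{asm}\label{asm-1}
$V=V_1+V_2$, and there are $R_0,\mu,\delta_0>0$ and $0<c_0\le1$ for which the
following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item $V_1\in C^\infty(\RR^d;\RR)$ extends analytically to
$\{x+iy\mid |x|>R_0,\ |y|<c_0|x|\}$, where $|V_1(x+iy)|\le C|x|^{-\mu}$.
\item $\hat V_2$ extends analytically to $\{|\IM\zeta|<\delta_0\}$ and, with
$p=1$,
\[
\sup_{|\eta|<\delta}\int_{\RR^d}|\hat V_2(\xi+i\eta)|^p\,d\xi<\infty
\quad\text{for every }\delta<\delta_0 .
\]
\end{enumerate}
\end{asm}

We work in the region
\[
\Omega=\bigl\{k^2\bigm|\RE k>0,\ -\IM k<\min\{\delta_0/2,\ c_0\RE k\}\bigr\}.
\]

\begin{thm}\label{thm-1}
Let Assumption~\ref{asm-1} hold and let $V_h=V|_{h\ZZ^d}$. Then
$\Res(H_h)\to\Res(H)$ in $\Omega$ as $h\to0$, with multiplicities.
\end{thm}

In detail, the resonances of $H$ are defined near every point of $\Omega$, and
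those of $H_h$ are defined near every point of a given compact subset of
$\Omega$ once $h$ is small. If $D$ is a disc with $\overline D\subset\Omega$ and
$\partial D\cap\Res(H)=\emptyset$, then for small $h$ the operators $H_h$ and
$H$ have the same number of resonances in $D$, counted with multiplicity.

\subsection{Singular potentials}

Let $\phi\in\mathscr S(\RR^d;\RR)$ have integral $1$, and put
\begin{equation}\label{moll}
V_h=(\phi_h*V)|_{h\ZZ^d},\qquad \phi_h(x)=h^{-d}\phi(x/h).
\end{equation}

\begin{asm}\label{asm-2}
$V$ is as in Assumption~\ref{asm-1}, except that $p=2$ if $d\le3$, and
$1<p<d/(d-2)$ if $d\ge4$. Moreover $\hat\phi$ is entire and decreases rapidly in
every strip $|\IM\zeta|<C$.
\end{asm}

\begin{thm}\label{thm-2}
Let Assumption~\ref{asm-2} hold and let $V_h$ be given by \eqref{moll}. Then
$\Res(H_h)\to\Res(H)$ in $\Omega$ as $h\to0$, with multiplicities.
\end{thm}

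The third theorem of \cite{KN} is obtained on the way.

\begin{thm}\label{thm-3}
Let $\hat V\in L^1+L^p$ with $p$ as in Assumption~\ref{asm-2}, and let $V_h$ be
given by \eqref{moll}. There are isometries
$I_h:\ell^2(h\ZZ^d)\to L^2(\RR^d)$ such that
\[
\|I_h(H_h-z)^{-1}I_h^*-(H-z)^{-1}\|\to0\qquad(z\notin\sigma(H)).
\]
Consequently the discrete eigenvalues converge, with multiplicities.
\end{thm}

\begin{remark}[The region]\label{rem-region}
In \cite{KN}, Theorems~\ref{thm-1} and~\ref{thm-2} are stated in
$\Omega(\delta_0,c_0)$, where
\[
\Omega(\beta,c_0)=\{z\mid \IM z>-2\beta|\RE z|^{1/2},\
-2\arctan c_0<\arg z<\pi/2\}.
\]
Our $\Omega$ contains $\Omega(\delta_0/2,c_0)$: if $(a-ib)^2$ lies in the latter
set, with $a>0$ and $b\ge0$, then $b<c_0a$ and $2ab<\delta_0a$. We do not prove
the statement in $\Omega(\delta_0,c_0)$, because it is false there.
Proposition~\ref{prop-sharp} gives, for every $\beta>\delta_0/2$, a potential
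satisfying both assumptions whose resolvent has no meromorphic continuation to
$\Omega(\beta,c_0)$.

The discrepancy comes from \cite[Lemma~2.1]{KN}. A distortion
$\xi\mapsto\xi+\theta v(\xi)$ evaluates $\hat V$ at points with imaginary part
$(\IM\theta)(v(\xi)-v(\eta))$. The condition
$\|v\|_\infty|\IM\theta|<\delta_0$ in that lemma should therefore read
$2\|v\|_\infty|\IM\theta|<\delta_0$, and with this change the argument of
\cite{KN} yields $\Omega(\delta_0/2,c_0)$. If (2) holds with $2\delta_0$, as it
does for Coulomb potentials, then our theorems cover all of
$\Omega(\delta_0,c_0)$.
\end{remark}

The description of resonances by analytic deformation goes back to Aguilar and
Combes \cite{AC}. Distortions in momentum space are due to Sigal \cite{S},
Cycon \cite{C} and Nakamura \cite{N}. The loss of half the decay rate in the
continuation of the resolvent is classical; see Dolph, McLeod and Thoe
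\cite{DMT}.

Norm resolvent convergence of lattice \Sch operators was first proved by
Nakamura and Tadano \cite{NT}. It was extended by Cornean, Garde and Jensen
\cite{CGJ}, and Isozaki and Jensen \cite{IJ} treated scattering solutions. The
proof in \cite{KN} adapts \cite{NT} to the distorted operators. It uses a smooth
embedding of $\ell^2(h\ZZ^d)$, an abstract perturbation lemma, a comparison of
the distorted kinetic terms, a commutator estimate for each of the two classes
of potentials, and a further resolvent argument in the singular case.

We never estimate a difference of distorted operators. Our embedding is the
sharp Fourier cut-off, that is, Whittaker--Shannon interpolation (used for a
Dirac-type operator in \cite{Ni}, for example). It commutes exactly with real
distortions supported in a fixed ball. For real $\theta$, convergence of the
distorted resolvents is therefore the same as convergence of the undistorted
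ones, and a uniform bound carries it to complex $\theta$ by Vitali's theorem.
The undistorted problem needs no analyticity, so there we may assume that
$\hat V$ has compact support, and the limit is then elementary. This method does
not give the rates of convergence mentioned in the remarks of \cite{KN}.

Some ingredients are borrowed, although we prove them here. The estimate in
Lemma~\ref{lem-young} and the contour in Lemma~\ref{lem-major} follow \cite{KN}.
The Gaussian approximation in Lemma~\ref{lem-dense} is Hunziker's \cite{H}, and
its periodic form appears in \cite{KN}.

Section~2 sets up the distortion and identifies the resonances, for $H$ and
$H_h$ together. Section~3 proves the three theorems. Section~4 contains the
example, which is independent of the rest.

\section{Complex distortion in the Fourier space}

\subsection{A common Fourier representation}\label{subsec-rep}

For $0<h\le1$ put
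\[
\Lambda_h=\frac{2\pi}{h}\ZZ^d,\qquad
B_h=\Bigl[-\frac\pi h,\frac\pi h\Bigr)^d,\qquad
t_h(\zeta)=\frac2{h^2}\sum_{j=1}^d(1-\cos h\zeta_j),
\]
and $\cF_hu(\xi)=(2\pi)^{-d/2}h^d\sum_{x\in h\ZZ^d}e^{-ix\cdot\xi}u(x)$.
The index $h=0$ stands for the continuous problem:
\[
H_0=H,\quad \cF_0=\cF,\quad \Lambda_0=\{0\},\quad B_0=\RR^d,\quad
t_0(\zeta)=\zeta^2 .
\]
Then $t_h(\xi)\ge4\xi^2/\pi^2$ on $B_h$, and $t_h\to t_0$ locally uniformly on
$\CC^d$. The map $\cF_h$ is unitary onto $L^2(B_h)$, which we regard as a
subspace of $L^2(\RR^d)$ by extension by zero. We set $I_h=\cF^{-1}\cF_h$.

The two discretizations are treated together by putting
\begin{align*}
&\rho=1,&&\omega=1&&\text{for }V_h=V|_{h\ZZ^d}\text{ (where }p=1),\\
&\rho=(2\pi)^{d/2}\hat\phi,&&\omega(\xi)=\langle\xi\rangle^{-d-1}
&&\text{for \eqref{moll}}.
\end{align*}
In both cases $\rho(0)=1$, $|\rho|\le C\omega$ on $\RR^d$, $1\le p\le2$, and the
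dual exponent satisfies $p'>d/2$. Let $X=L^1(\RR^d)+L^p(\RR^d)$ and
$W=(2\pi)^{-d/2}\hat V$. In this subsection we assume only that $W\in X$. Under
Assumption~\ref{asm-1} or~\ref{asm-2} this will follow from
Lemma~\ref{lem-major}. Define
\begin{equation}\label{Wh}
W_h(\xi)=\sum_{m\in\Lambda_h}\rho(h(\xi+m))\,W(\xi+m).
\end{equation}
For $h>0$ the function $\rho(h\,\cdot)W$ is integrable, and for $x\in h\ZZ^d$
\[
V_h(x)=\int_{\RR^d}e^{ix\cdot\xi}\rho(h\xi)W(\xi)\,d\xi
=\int_{B_h}e^{ix\cdot\xi}W_h(\xi)\,d\xi .
\]
Hence, for every $h\in[0,1]$,
\begin{equation}\label{rep}
\cF_hH_h\cF_h^{-1}f(\xi)=t_h(\xi)f(\xi)+\int_{B_h}W_h(\xi-\eta)f(\eta)\,d\eta,
\qquad \xi\in B_h .
\end{equation}

\begin{lemma}\label{lem-young}
For $\Psi\in X$ let
$\Psi_h^\sharp(\xi)=\sum_{m\in\Lambda_h}\omega(h(\xi+m))|\Psi(\xi+m)|$.
For $\lambda\ge1$ and $0\le h\le1$, the operator on $L^2(B_h)$ with kernel
$\Psi^\sharp_h(\xi-\eta)(\lambda+\eta^2)^{-1}$ has norm at most
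$C\lambda^{-\kappa}\|\Psi\|_X$. Here $\kappa=1-d/(2p')>0$, and $C$ depends only
on $d$ and $p$.
\end{lemma}

\begin{proof}
We may assume $\Psi\in L^s$ with $s=1$ or $s=p$. Then
$\|\Psi_h^\sharp\|_{L^s(B_h)}\le C\|\Psi\|_s$. For $s=1$ this holds because
$\omega\le1$. For $s>1$ it follows from the triangle inequality and
$\sum_{n\in\ZZ^d}\sup_{B_1+2\pi n}\omega<\infty$. Apply Young's inequality on
$\RR^d/\Lambda_h$ and then H\"older's inequality, with the intermediate exponent
$(1/2+1/s')^{-1}\ge1$. This bounds the operator norm by
$\|\Psi^\sharp_h\|_{L^s(B_h)}\|(\lambda+\eta^2)^{-1}\|_{s'}$, and the last factor
is $C\lambda^{-1+d/(2s')}\le C\lambda^{-\kappa}$.
\end{proof}

Let $r_h$ be (multiplication by) $1_{B_h}(\lambda+t_h)^{-1}$, and let $K_h$ be
the operator on $L^2(\RR^d)$ with kernel $1_{B_h}(\xi)W_h(\xi-\eta)r_h(\eta)$.
By the lemma,
\begin{equation}\label{Kbound}
\|K_h\|\le C\lambda^{-\kappa}\|W\|_X\qquad(0\le h\le1).
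\end{equation}
We take $\lambda$ so large that $\|K_h\|\le1/2$. Then $H$ is self-adjoint on
$H^2(\RR^d)$ by the Kato--Rellich theorem, and \eqref{rep} gives
\begin{equation}\label{G}
G_h:=\cF_h(H_h+\lambda)^{-1}\cF_h^*=r_h(1+K_h)^{-1}\quad\text{on }L^2(\RR^d).
\end{equation}
Each $K_h$ is compact. Indeed, by \eqref{Kbound} it suffices to consider bounded
$W$ of compact support. In that case $K_h1_{\{|\eta|<L\}}$ is Hilbert--Schmidt
and tends to $K_h$ in norm as $L\to\infty$.

\subsection{Distorted resolvents}

For the rest of this section Assumption~\ref{asm-1} or~\ref{asm-2} is in force.
Given $0<c<c_0$, $0<\delta<\delta_0$ and $R>0$, put
\[
g(s)=\min\{cs,\ \delta/2,\ c(R-s)_+\},\qquad v(\xi)=g(|\xi|)\,\xi/|\xi|,
\]
and
\[
\Phi_\theta(\xi)=\xi+\theta v(\xi),\qquad J_\theta=\det\Phi_\theta' .
\]
Almost everywhere, $v'(\xi)$ is symmetric with eigenvalues $g'(|\xi|)$ and
$g(|\xi|)/|\xi|$. So $v$ is $c$-Lipschitz. Also $|v|\le\delta/2$, and $v=0$ for
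$|\xi|\ge R$. We consider only $h<\min\{1,\pi/R\}$. The $\Lambda_h$-periodic
extension of $v|_{B_h}$ is then $c$-Lipschitz too, and thus
\begin{equation}\label{lip}
|v(\xi)-v(\eta)|\le\min\{c|\xi-\eta+m|,\ \delta\}
\qquad(\xi,\eta\in B_h,\ m\in\Lambda_h).
\end{equation}
Choose $0<\ve<1/2$ with $c_1:=c(1+\ve)/(1-\ve)<c_0$ and
$\delta_1:=(1+\ve)\delta<\delta_0$. Put
\begin{gather*}
\Theta=\{\theta\in\CC\mid|\RE\theta|<\ve,\ |\IM\theta|<1+\ve\},\\
Z(\xi)=\bigl\{\zeta\in\CC^d\bigm| |\zeta-\xi|\le2\delta,\ |\RE\zeta|\ge|\xi|/2,\
|\IM\zeta|\le\min\{c_1|\RE\zeta|,\delta_1\}\bigr\}.
\end{gather*}
By \eqref{lip},
\begin{equation}\label{inZ}
\Phi_\theta(\xi)-\Phi_\theta(\eta)+m\in Z(\xi-\eta+m)
\qquad(\theta\in\Theta,\ \xi,\eta\in B_h,\ m\in\Lambda_h).
\end{equation}

\begin{lemma}\label{lem-major}
$W$ belongs to $X$ and extends analytically to the set
$|\IM\zeta|<\min\{c_0|\RE\zeta|,\delta_0\}$. There is $\Psi\in X$ such that
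$|W(\zeta)|\le\Psi(\xi)$ whenever $\xi\ne0$ and $\zeta\in Z(\xi)$.
\end{lemma}

\begin{proof}
Take $\delta_1<\delta_2<\delta_0$. For $\zeta\in Z(\xi)$, the mean value
inequality on the ball of radius $\delta_2-\delta_1$ about $\zeta$ gives
\[
|\hat V_2(\zeta)|^p\le C\int_{|\eta|<\delta_2}\int_{|\xi'-\xi|<3\delta_0}
|\hat V_2(\xi'+i\eta)|^p\,d\xi'\,d\eta .
\]
The right side is integrable in $\xi$ by (2). This settles $V_2$.

For $V_1$ we may assume $\mu<1$. Fix $c_1<c_2<c_0$ and $R_1>R_0$, and write
$\ell(x)=(|x|-R_1)_+$. For $0<\sigma\le1$ let $V^\sigma=e^{-\sigma x^2}V_1$, whose
Fourier transform is entire. Since $|e^{-\sigma(x+iy)^2}|\le1$ for $|y|\le|x|$,
Cauchy's estimates and the smoothness of $V_1$ give
\[
|\partial^\alpha V^\sigma(x+iy)|\le C_\alpha\langle x\rangle^{-\mu}
\quad\text{for }|y|\le c_2\ell(x),
\]
uniformly in $\sigma$. Let $s=|\RE\zeta|>0$, $e=\RE\zeta/s$, and
$|\IM\zeta|\le\min\{c_1s,\delta_1\}$. In the Fourier integral of
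$\partial^\alpha V^\sigma$ we replace $x$ by $x-ic_2\ell(x)e$. This is Cauchy's
theorem on each line parallel to $e$, the integrand having Gaussian decay. The
Jacobian has modulus at most $2$, and the Fourier exponential has modulus at most
\[
e^{|x||\IM\zeta|-c_2s\ell(x)}\le e^{R_1\delta_1}e^{-(c_2-c_1)s\ell(x)} .
\]
Therefore
\[
|\zeta^\alpha\widehat{V^\sigma}(\zeta)|
\le C_\alpha\int\langle x\rangle^{-\mu}e^{-(c_2-c_1)s\ell(x)}\,dx
\le C_\alpha'(1+s^{\mu-d}).
\]
Taking $\alpha=0$ for $s\le1$ and $|\alpha|=d+1$ for $s\ge1$, we obtain
\begin{equation}\label{V1}
|\widehat{V^\sigma}(\zeta)|\le Cs^{\mu-d}\langle s\rangle^{-1}.
\end{equation}
The argument works for any $c_1<c_0$ and $\delta_1>0$. By Montel's theorem,
$\widehat{V^\sigma}$ converges locally uniformly in $|\IM\zeta|<c_0|\RE\zeta|$
along a sequence $\sigma\to0$, and the limit is analytic and obeys \eqref{V1}.
The bound \eqref{V1} is integrable over $\RR^d$, so the convergence also holds in
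$L^1(\RR^d)$. As $V^\sigma\to V_1$ in $\mathscr S'$, the limit extends
$\hat V_1$. On $Z(\xi)$ it is at most
$C|\xi|^{\mu-d}\langle\xi\rangle^{-1}\in L^1$.
\end{proof}

For $\theta\in\Theta$ let $r_h(\theta)=1_{B_h}(\lambda+t_h\circ\Phi_\theta)^{-1}$,
and let $K_h(\theta)$ be the operator on $L^2(\RR^d)$ with kernel
\[
1_{B_h}(\xi)\,W_h(\Phi_\theta(\xi)-\Phi_\theta(\eta))\,J_\theta(\eta)\,
r_h(\theta)(\eta).
\]
Here $W_h$ is evaluated by the series \eqref{Wh}.

\begin{prop}\label{prop-G}
If $\lambda$ is large, then $G_h(\theta)=r_h(\theta)(1+K_h(\theta))^{-1}$ is
analytic in $\theta\in\Theta$ and has the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $\|G_h(\theta)\|$ is bounded uniformly in $h$ and $\theta$.
\item For real $\theta$, $G_h(\theta)=U_\theta G_hU_\theta^{-1}$, where
$U_\theta f=f\circ\Phi_\theta$ is a bounded invertible operator on $L^2(\RR^d)$
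that does not depend on $h$.
\item $G_h(\theta)-r_h(\theta)$ is compact.
\end{enumerate}
\end{prop}

\begin{proof}
Since $v$ has compact support, $|t_h\circ\Phi_\theta-t_h|\le M$ with $M$
independent of $h$ and $\theta$. For $\lambda\ge2M$ this gives
$|r_h(\theta)(\eta)|\le C(\lambda+\eta^2)^{-1}$. Also
$|\rho(h\zeta)|\le C\omega(h\xi)$ for $\zeta\in Z(\xi)$, by the hypothesis on
$\hat\phi$. By \eqref{inZ} and Lemma~\ref{lem-major}, the series defining the
kernel of $K_h(\theta)$ is thus dominated term by term by
\[
C\Psi_h^\sharp(\xi-\eta)(\lambda+\eta^2)^{-1},
\]
with $C$ independent of $h$, $\theta$ and $\lambda$. Lemma~\ref{lem-young} gives
$\|K_h(\theta)\|\le1/2$ for large $\lambda$, which proves (i). Each term of the
series is analytic in $\theta$. By the same domination $K_h(\theta)$ is weakly
analytic, hence analytic, and so is $G_h(\theta)$.

For real $\theta$, $\Phi_\theta$ is a bi-Lipschitz bijection of $\RR^d$. It is
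the identity outside the ball $|\xi|<R$, which lies in $B_h$, so it maps $B_h$
onto itself. A change of variables gives $r_h(\theta)=U_\theta r_hU_\theta^{-1}$
and $K_h(\theta)=U_\theta K_hU_\theta^{-1}$, and (ii) follows from \eqref{G}.

In particular $K_h(\theta)$ is compact for real $\theta$. Its class modulo the
compact operators is analytic in $\theta$, so it vanishes on all of $\Theta$.
This proves (iii).
\end{proof}

\subsection{Resonances as eigenvalues}

We abbreviate $\Phi=\Phi_{-i}$ and $\widetilde G_h=G_h(-i)$. Let $\cA_h$ be the
space of entire functions $\cF_hu$, where $u$ is square integrable (on $\RR^d$ if
$h=0$, on $h\ZZ^d$ otherwise) and has compact support. It is invariant under
$a(\zeta)\mapsto\overline{a(\bar\zeta)}$. For $a\in\cA_h$ put
$a_\theta=1_{B_h}\,a\circ\Phi_\theta$. This is an analytic function of $\theta$
with values in $L^2(B_h)$, because only its restriction to $|\xi|<R$ depends on
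$\theta$.

\begin{lemma}\label{lem-dense}
The space $\{a_{-i}\mid a\in\cA_h\}$ is dense in $L^2(B_h)$.
\end{lemma}

\begin{proof}
Suppose that $f\in L^2(B_h)$ and $\int_{B_h}f\,(a\circ\Phi)=0$ for all
$a\in\cA_h$. Extend $f$ and $v|_{B_h}$ $\Lambda_h$-periodically. For $n>0$ and
$\zeta_0\in\CC^d$, the function $\sum_{m\in\Lambda_h}e^{-n(\zeta+m-\zeta_0)^2}$
equals $\cF_hu(\zeta)$ for some $u$ with Gaussian decay (by Poisson's formula if
$h>0$). Truncating $u$, we approximate this function by elements of $\cA_h$, both
in $L^2(B_h)$ and locally uniformly on $\CC^d$. The compositions with $\Phi$ then
converge in $L^2(B_h)$. Taking $\zeta_0=\Phi(\xi)$, we conclude that
\[
n^{d/2}\int_{\RR^d}f(\eta)\,e^{-n(\Phi(\eta)-\Phi(\xi))^2}\,d\eta=0 .
\]
The exponential has modulus at most $e^{-n(1-c^2)|\eta-\xi|^2}$, and $c<1$. Let
$\xi$ be a Lebesgue point of $f$ at which $\Phi$ is differentiable. Substituting
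$\eta=\xi+y/\sqrt n$ and letting $n\to\infty$, we get
$f(\xi)\int e^{-(\Phi'(\xi)y)^2}dy=0$. The Gaussian integral is nonzero, since its
quadratic form has positive definite real part. So $f=0$ almost everywhere.
\end{proof}

\begin{prop}\label{prop-res}
Let $\cK\subset\Omega$ be compact and let $\tau(z)=(z+\lambda)^{-1}$. For suitable
$c,\delta,R$ and all small $h\ge0$, the resonances of $H_h$ are defined near each
point of $\cK$, and the spectrum of $\widetilde G_h$ in $\tau(\cK)$ consists of
isolated eigenvalues of finite algebraic multiplicity. A point $z\in\cK$ is a
resonance of $H_h$ exactly when $\tau(z)$ is such an eigenvalue, and the
multiplicities agree.
\end{prop}

\begin{proof}
\emph{Step 1: choice of the distortion.}
Let $\Sigma_h$ be the closure of $t_h(\Phi(B_h))$. It lies in $\{\IM z\le0\}$,
because $\Sigma_0=\{(s-ig(s))^2\mid s\ge0\}$ and, for $h>0$,
\[
\IM t_h(\Phi(\xi))=-2h^{-2}\sum_j\sin(h\xi_j)\sinh(hv_j(\xi))\le0 .
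\]
Let $\cK'=(\cK+i[0,\infty))\cap\{\IM z\le0\}$. This is a compact subset of
$\Omega$, since $|\IM\sqrt z|$ and $|\arg z|$ both decrease as $z$ moves up
towards the positive axis. Take $c$ and $\delta$ close to $c_0$ and $\delta_0$,
and $R$ large, so that
\[
-\IM\sqrt z<g(\RE\sqrt z)\quad\text{and}\quad|z|<4R^2/\pi^2
\qquad(z\in\cK').
\]
Then $\Sigma_0$ misses $\cK'$. On $|\xi|\le R$ we have
$t_h\circ\Phi\to t_0\circ\Phi$ uniformly, and on the rest of $B_h$ we have
$t_h\circ\Phi=t_h\ge4R^2/\pi^2$. So $\Sigma_h$ misses $\cK'$ for small $h$. Let
$D_h$ be the component of $\CC\setminus\Sigma_h$ containing the upper half-plane.
It contains $\cK+i[0,\infty)$. It also contains $-\lambda$, since
$\RE z\ge-M\ge-\lambda/2$ on $\Sigma_h$.

\emph{Step 2: continuation.}
The operator $1-(z+\lambda)r_h(-i)$ is multiplication by
$(t_h\circ\Phi-z)/(t_h\circ\Phi+\lambda)$ on $B_h$ and by $1$ elsewhere, so it is
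invertible for $z\in D_h$. By Proposition~\ref{prop-G}(iii),
$1-(z+\lambda)\widetilde G_h$ differs from it by a compact operator, and it equals
$1$ at $z=-\lambda$. By the analytic Fredholm theorem
\cite[Theorem~XIII.13]{RS}, its inverse is meromorphic in $D_h$, with principal
parts of finite rank. This proves the claim about the spectrum, and shows that
\[
Q_h(z)=\widetilde G_h\bigl(1-(z+\lambda)\widetilde G_h\bigr)^{-1}
\]
is meromorphic in $D_h$.

Let $u_1,u_2$ have compact support, and let $a,b\in\cA_h$ be given on $\RR^d$ by
$a=\overline{\cF_hu_1}$ and $b=\cF_hu_2$. For $n\ge1$ the function
\[
\theta\mapsto\int_{B_h}a_\theta\,\bigl(G_h(\theta)^nb_\theta\bigr)\,J_\theta\,d\xi
\]
is analytic in $\Theta$. It is constant for real $\theta$, by
Proposition~\ref{prop-G}(ii) and a change of variables. So its values at $0$ and
$-i$ coincide. Multiplying by $(z+\lambda)^{n-1}$ and summing over $n$, we obtain
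\begin{equation}\label{cont}
(u_1,(H_h-z)^{-1}u_2)=\int_{B_h}a_{-i}\,\bigl(Q_h(z)b_{-i}\bigr)\,J_{-i}\,d\xi
\end{equation}
for $z$ near $-\lambda$, hence for $\IM z>0$. The right side is the required
continuation.

\emph{Step 3: multiplicities.}
In the variable $\tau=\tau(z)$,
\[
Q_h(z)\,dz=\tau^{-1}d\tau-(\tau-\widetilde G_h)^{-1}d\tau .
\]
If $z_0\in\cK$ and $\tau(z_0)\notin\sigma(\widetilde G_h)$, then \eqref{cont} is
analytic at $z_0$. Otherwise the residue of $Q_h$ at $z_0$ is $-\Pi$, where
$\Pi\ne0$ is the Riesz projection of $\widetilde G_h$ at $\tau(z_0)$. Like
$\widetilde G_h$, it satisfies $\Pi=1_{B_h}\Pi1_{B_h}$. By Lemma~\ref{lem-dense}
and the boundedness of $J_{-i}^{\pm1}$, the residue of \eqref{cont} is a form of
the same rank as $\Pi$.
\end{proof}

\section{Continuum limit}

\subsection{The self-adjoint case}

Here we use only the setting of Subsection~\ref{subsec-rep}.

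\begin{prop}\label{prop-sa}
If $W\in X$, then $\|G_h-G_0\|\to0$ as $h\to0$.
\end{prop}

\begin{proof}
We have $r_h\to r_0$ uniformly, since the convergence is locally uniform and
$r_h\le C\langle\xi\rangle^{-2}$. By \eqref{G} it remains to show that
$K_h\to K_0$ in norm.

The operator $K_h$ is linear in $W$ and satisfies \eqref{Kbound}. So we may assume
that $W$ is bounded and supported in a ball $|\xi|\le L$. Let $\chi_h$ be the
indicator function of $\{|\eta|<\pi/h-L\}$. If $\chi_h(\eta)=1$, then
$W(\cdot-\eta)$ vanishes outside $B_h$. Hence only the term $m=0$ of \eqref{Wh}
contributes to $K_h\chi_h$, and
\[
K_h\chi_hf=\bigl(\rho(h\,\cdot)W\bigr)*(r_h\chi_hf)\quad\text{on }\RR^d .
\]
Since $\rho(h\,\cdot)W\to W$ in $L^1$ and $r_h\chi_h\to r_0$ uniformly,
$K_h\chi_h\to K_0$ in norm. Finally,
\[
\|K_h(1-\chi_h)\|\le\|W_h\|_{L^1(B_h)}\|r_h(1-\chi_h)\|_\infty=O(h^2).\qedhere
\]
\end{proof}

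\begin{proof}[Proof of Theorem~\ref{thm-3}]
We have $z\notin\sigma(H_h)$ exactly when $1-(z+\lambda)G_h$ is invertible, and
then
\[
\cF I_h(H_h-z)^{-1}I_h^*\cF^{-1}=G_h\bigl(1-(z+\lambda)G_h\bigr)^{-1}.
\]
By Proposition~\ref{prop-sa} this converges in norm, uniformly on compact subsets
of $\CC\setminus\sigma(H)$. Integration over a circle in $\CC\setminus\sigma(H)$
shows that the corresponding spectral projections converge in norm. Two
projections at distance less than $1$ have the same rank.
\end{proof}

\subsection{Convergence of resonances}

\begin{proof}[Proof of Theorems~\ref{thm-1} and~\ref{thm-2}]
Proposition~\ref{prop-res} shows that the resonances are defined as claimed. Let
$D$ be a disc with $\overline D\subset\Omega$ and
$\partial D\cap\Res(H)=\emptyset$. Choose the distortion according to that
proposition, with $\cK=\overline D$.

The functions $A_h(\theta)=G_h(\theta)-G_0(\theta)$ are analytic and uniformly
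bounded in $\Theta$. For real $\theta$, Propositions~\ref{prop-G}(ii)
and~\ref{prop-sa} give
\[
\|A_h(\theta)\|=\|U_\theta(G_h-G_0)U_\theta^{-1}\|\to0 .
\]
Pick unit vectors $f_h,f_h'$ with $|(f_h,A_h(-i)f_h')|\ge\frac12\|A_h(-i)\|$. The
scalar functions $(f_h,A_h(\theta)f_h')$ are analytic and uniformly bounded in
$\Theta$, and they tend to zero on $(-\ve,\ve)$. By Vitali's theorem they tend to
zero at $\theta=-i$. Thus
\[
\|\widetilde G_h-\widetilde G_0\|\to0 .
\]
The boundary of the disc $\tau(D)$ lies in the resolvent set of
$\widetilde G_0$. Therefore the Riesz projections of $\widetilde G_h$ for
$\tau(D)$ converge in norm to that of $\widetilde G_0$, and they have the same
rank for small $h$. By Proposition~\ref{prop-res}, these ranks count the
resonances of $H_h$ and $H$ in $D$ with multiplicity.
\end{proof}

\section{Optimality of the depth of the region}

\begin{prop}\label{prop-sharp}
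Let $d=1$, $\delta_0>0$, $a\ge2$, and
\[
V(x)=e^{-\delta_0|x|}(1+|x|)^{-2}\cos2ax,\qquad k_*=a-i\delta_0/2 .
\]
Then $V$ satisfies Assumptions~\ref{asm-1} and~\ref{asm-2} with $V_1=0$ and any
$c_0$. Given $\beta>\delta_0/2$, for all large $a$ the point $k_*^2$ lies in
$\Omega(\beta,c_0)$, and the resonances of $H$ are not defined near it.
\end{prop}

\begin{proof}
The functions $e^{\eta x}V$, $|\eta|\le\delta_0$, are bounded in $H^1(\RR)$. Their
Fourier transforms are thus bounded in $L^1\cap L^2$, which gives the assumptions.
Since $k_*^2=a^2-\delta_0^2/4-ia\delta_0$, this point is in $\Omega(\beta,c_0)$
for large $a$.

Below, $\RE k>1$, $\langle f_1,f_2\rangle=\int f_1f_2\,dx$, and $u\in L^2$ is
real, even and compactly supported. Let $E(k)$ be the operator with kernel
$\frac i{2k}e^{ik|x-y|}$. For $\IM k>-\delta_0/2$, the operator $E(k)V$ has norm
at most $(2|k|)^{-1}\int e^{\delta_0|x|}|V|<1$ on $e^{\delta_0|x|/2}L^\infty$. So
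the equation
\begin{equation}\label{out}
w_k=E(k)(u-Vw_k)
\end{equation}
has a unique solution in that space. It is even, analytic in $k$, and equal to
$(H-k^2)^{-1}u$ for $\IM k>0$. Hence $F(k)=\langle u,w_k\rangle$ is the
continuation of $(u,(H-k^2)^{-1}u)$. We show that, for a suitable $u$, it does not
extend meromorphically to a neighbourhood of $k_*$.

For $-\delta_0<\IM k<0$ let $S(k)=(H-k^2)^{-1}$ be the resolvent on $L^2$, and put
\[
e_k(x)=\cos kx,\qquad\psi_k=e_k-S(k)Ve_k .
\]
Both $S(k)$ and $Ve_k\in L^2$ are analytic in this range, which contains $k_*$.
The function $\psi_k$ is an even solution of $-\psi''+V\psi=k^2\psi$, and it is
nonzero because $e_k\notin L^2$. Fix $u$ with $\langle u,\psi_{k_*}\rangle\ne0$.

Now let $-\delta_0/2<\IM k<0$. The even solutions of the homogeneous equation form
a one-dimensional space, so $w_k=S(k)u+\alpha\psi_k$ for some $\alpha\in\CC$. The
resolvent identity $S(k)=E(-k)(1-VS(k))$ turns this into
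\[
w_k=E(-k)(u-Vw_k)+\alpha e_k .
\]
On even functions, $E(k)-E(-k)=\frac ik\,e_k\langle e_k,\cdot\rangle$. Comparison
with \eqref{out} therefore gives
\[
-ik\alpha=\langle e_k,u-Vw_k\rangle
=\langle\psi_k,u\rangle-\alpha\langle e_k,V\psi_k\rangle .
\]
Put $N(k)=\int V\cos2kx\,dx$. Since
$F(k)-\langle u,S(k)u\rangle=\alpha\langle u,\psi_k\rangle$, we arrive at
\[
\bigl(F(k)-\langle u,S(k)u\rangle\bigr)
\Bigl(\tfrac12N(k)+\tfrac12\!\int V-ik-\langle Ve_k,S(k)Ve_k\rangle\Bigr)
=\langle u,\psi_k\rangle^2 .
\]
Every term other than $F$ and $N$ is analytic near $k_*$, and the right side does
not vanish there. If $F$ were meromorphic near $k_*$, then $N$ would be too. As
$N(a-ib)$ stays bounded when $b\uparrow\delta_0/2$, $N$ would in fact be analytic
at $k_*$. This is impossible, because
\[
\IM N'(a-ib)=2\int_0^\infty\frac{x\cos^22ax}{(1+x)^2}\,
e^{-(\delta_0-2b)x}\,dx+O(1)\longrightarrow\infty
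\qquad(b\uparrow\delta_0/2).\qedhere
\]
\end{proof}

\end{document}
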